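\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CP}{{\cal P}}
\newcommand{\CT}{{\cal T}}
\newcommand{\CU}{{\cal U}}
\newcommand{\CV}{{\cal V}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CM}{{\cal M}}
\newcommand{\FD}{{\mathfrak D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\varkappa}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Lip}{{\rm Lip}}

\begin{document}

\title{Uncountably Many Equilibrium States for Typical Partially Hyperbolic
Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
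\maketitle

\begin{abstract}
We consider partially hyperbolic diffeomorphisms which preserve an oriented
one-dimensional central bundle and have a robust cycle between a saddle and a
blender. Among robustly transitive maps with such a splitting, this is the open
and dense alternative to being Anosov. We prove that almost every $C^r$ map in
this class, $2\le r<\infty$, has a H\"older potential with uncountably many
ergodic equilibrium states. All of them are aperiodic and non-hyperbolic. Such
states survive Lipschitz perturbations of the potential. Moreover, every convex
Lipschitz function on an interval is the pressure along a segment of H\"older
potentials.
\end{abstract}

\section{Introduction}

For a transitive Anosov diffeomorphism, the theory of Sinai, Ruelle and Bowen
describes H\"older potentials completely \cite{Bo75}. Each of them has one
equilibrium state, this state has positive entropy, and the pressure is
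analytic. A basic problem is to decide how much of this picture remains valid
for typical systems which are not uniformly hyperbolic.

The first class to examine is that of partially hyperbolic systems with
one-dimensional center. There, equilibrium states always exist \cite{CY,DFPV},
but uniqueness can fail. Leplaideur, Oliveira and Rios \cite{LOR} asked whether
H\"older regularity implies uniqueness for the horseshoe of \cite{DHRS}, and
found a phase transition at which a fixed point coexists with another hyperbolic
measure. Further examples of coexistence are given in \cite{DG,DGR,RRTU}, and
the abundance of phase transitions is studied in \cite{BV,ABR}. On the positive
side, uniqueness has been proved for several classes of maps, under bounds on
the oscillation of the potential or a pressure gap \cite{RS,CFT,MP}. Also,
symbolic dynamics allows at most countably many \emph{hyperbolic} ergodic
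equilibrium states \cite{Sa,BO}. Degenerate maps, such as the product of an
Anosov map with the identity, can have uncountably many ergodic equilibrium
states. Still, one could hope that for a typical map every H\"older potential
has finitely many, all hyperbolic, and that phase transitions are isolated.

In this work we show that all three parts of this hope fail, for almost every
map in an open class which contains the standard robustly transitive examples.
The equilibrium states we find are towers over the dyadic odometer. Freezing on
an aperiodic state \cite{BL,BKL} and arbitrary pressure functions \cite{KQ} are
known on the full shift, for potentials which are continuous but cannot be
H\"older. Here the same phenomena occur for H\"older potentials. The reason is
that the central coordinate can count up to $n$ using displacements which are
only polynomially small in $n$.

The proof has two parts. First, for every map in the class, we build an
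invariant set which carries such a counter. This construction is related to the
periodic approximations of \cite{GIKN} and uses the blenders of \cite{BD,BBD}.
Then we show that, almost surely, orbits which leave this set and come back to
it accurately are too rare to increase the pressure. For this we combine a
renewal argument in the spirit of Hofbauer \cite{Ho} with an induction on scales
like those used for random Schr\"odinger operators \cite{FS,St}. Perturbations
which push along an oriented center were used, for a different purpose, by Gan
and Shi \cite{GS}.

\subsection{Definition of the class of diffeomorphisms}

Let $M$ be a closed manifold of dimension $d$. We consider diffeomorphisms $f$
with an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial
bundles, where $E^c$ is one-dimensional and has an orientation preserved by
$Df$. Put $a_f(x)=\|Df|_{E^c(x)}\|$. We assume that, for some Riemannian metric
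and some $\lambda<1$,
$$
\|Df|_{E^s(x)}\|<\lambda\min\{1,a_f(x)\},\qquad
\|(Df|_{E^u(x)})^{-1}\|<\lambda\min\{1,a_f(x)^{-1}\}.
$$
The \emph{central Lyapunov exponent} of an ergodic measure $\mu$ is
$\int\log a_f\,d\mu$.

We ask that $f$ have a \emph{flip-flop configuration}, in the sense of Bochi,
Bonatti and D\'{\i}az \cite{BBD}, between a blender and a periodic point $P$
with negative central exponent. We use only the following features of it. There
are a compact set $V$ and a family $\FD$ of $C^1$ discs of dimension $\dim E^u$
contained in $V$ such that:
\begin{enumerate}
\item[(C1)] $E^c$ is uniformly expanded on the maximal invariant set of $V$, and
the image of each disc of $\FD$ contains a disc of $\FD$.
\item[(C2)] The unstable manifold of the orbit of $P$ contains a disc $\Delta^u$
such that the image of any disc $C^1$-close to $\Delta^u$ contains a disc of
$\FD$. The stable manifold of the orbit of $P$ contains a compact set $\Delta^s$
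which meets every disc of $\FD$.
\end{enumerate}
We also ask that:
\begin{enumerate}
\item[(C3)] $P$ has a homoclinic point $q$ outside its strong stable manifold.
\end{enumerate}
Let $\CU$ be the set of these diffeomorphisms.

It is proved in \cite{BBD} that flip-flop configurations persist under $C^1$
perturbations, and that they occur $C^1$-densely among maps with a robust
heterodimensional cycle. Conditions (C1) and (C2) give homoclinic points for
$P$, which are automatically transverse, so (C3) is an open and dense
requirement. Hence $\CU$ is $C^1$-open and dense among the maps with a splitting
as above and a robust cycle. In particular, $\CU$ and the Anosov maps together
form a $C^1$-open and dense subset of the robustly transitive maps with such a
splitting; see \cite[\S1.1]{BBD}.

We use the following local form of prevalence \cite{HSY}. The cube $[-1,1]^\N$
carries the product of the uniform probabilities.

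\begin{definition}
A property holds for \emph{almost every} $C^r$ map in $\CU$ if each $C^r$ map
in $\CU$ has a $C^r$ neighborhood ${\cal N}$ as follows. Arbitrarily
$C^r$-close to the identity there is a continuous family of diffeomorphisms
$h_\xi$, $\xi\in[-1,1]^\N$, such that for every $f\in{\cal N}$ the map
$f\circ h_\xi$ has the property for almost every $\xi$.
\end{definition}

\section{Statement of the main results}

Fix an integer $r\ge2$. For a diffeomorphism $g$ and a continuous function
$\phi$, the pressure $\CP(\phi)$ is the supremum of $h_\nu(g)+\int\phi\,d\nu$
over the invariant probabilities $\nu$. Equilibrium states are the measures
which attain it. Let $\Sigma=\{0,1\}^\N$, with distance $2^{-j}$ between
sequences having exactly $j$ initial symbols in common. Lipschitz and H\"older
norms include the supremum norm.

Our first result computes the pressure and the equilibrium states on a whole
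ball of perturbations of one potential.

\begin{theorem}\label{t.A}
Almost every $C^r$ map $g\in\CU$ has a H\"older potential $\phi$ and a
continuous injective family $(\mu_\sigma)_{\sigma\in\Sigma}$ of ergodic measures
such that:
\begin{enumerate}
\item Each $\mu_\sigma$ is non-atomic, with zero entropy and zero central
Lyapunov exponent, and $\int\phi\,d\mu_\sigma=0$.
\item For every $\psi$ with $\|\psi\|_\Lip<1$,
$$
\CP(\phi+\psi)=\max_{\sigma\in\Sigma}\int\psi\,d\mu_\sigma ,
$$
and the ergodic equilibrium states of $\phi+\psi$ are exactly the measures
$\mu_\sigma$ which attain the maximum.
\end{enumerate}
In particular, the ergodic equilibrium states of $\phi$ form a Cantor set of
non-hyperbolic measures.
\end{theorem}

The next two results concern the same $g$, $\phi$ and $\mu_\sigma$. The first
one says that these states appear through a freezing transition, and that each
of them can be made stable.

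\begin{theorem}\label{t.B}
\begin{enumerate}
\item There is $t_0\in(0,1]$ such that, for $0\le t<t_0$, all equilibrium states
of $t\phi$ have positive entropy, while for $t>t_0$ the ergodic ones are exactly
the measures $\mu_\sigma$.
\item For every non-empty closed set $Y\subset\Sigma$ there is a H\"older
potential whose ergodic equilibrium states are exactly the $\mu_\sigma$,
$\sigma\in Y$.
\item For every $\sigma$ there is a H\"older potential $\phi_\sigma$ such that
$\mu_\sigma$ is the only equilibrium state of $\phi_\sigma+\psi$, for all $\psi$
of small Lipschitz norm.
\end{enumerate}
\end{theorem}

The last result says that the pressure has no regularity beyond the general
properties that it has for any continuous map.

\begin{theorem}\label{t.C}
For every convex Lipschitz function $F\colon[0,1]\to\R$ there are H\"older
potentials $\psi_0,\psi_1$ with
$$
\CP(\psi_0+t\psi_1)=F(t)\qquad\mbox{for all }t\in[0,1].
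$$
In particular, first order phase transitions can be dense in a segment of
H\"older potentials.
\end{theorem}

\begin{remark}
The H\"older exponent we obtain is small, and depends on $r$ and $g$. We make no
claim about smooth potentials, about $r=\infty$, or about \emph{every} map in
$\CU$. The orientation of $E^c$ is essential in Lemma~\ref{l.monotone}.
\end{remark}

\section{Measures with zero central Lyapunov exponent}\label{s.constr}

In this section we construct the measures $\mu_\sigma$ and the family $h_\xi$.
We fix a $C^r$ map $f\in\CU$. Since the configuration persists, the ball $U$,
the constants and the family $h_\xi$ chosen below serve for all maps in a
$C^2$ neighborhood of $f$. So it is enough to discuss $f$. The letter $C$ stands
for constants which depend only on $f$, $r$ and the choices already made.

Let $W^s_\loc$ and $W^u_\loc$ be small compact local manifolds of $P$. Let
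$\Gamma_0$ be the compact set formed by $V$, the orbit of $q$, the backward
orbit of $\Delta^u\cup W^u_\loc$ and the forward orbit of
$\Delta^s\cup W^s_\loc$. By (C1) we may assume $P\notin V$. Then $\Gamma_0$
coincides with $W^s_\loc\cup W^u_\loc$ near $P$. Hence the horseshoe associated
to $q$ contains a homoclinic point $o\notin\Gamma_0$ of $P$. Let $\Gamma$ be the
union of $\Gamma_0$ and the points $f^n(o)$, $n\neq0$. We choose open balls
$$
U_0\subset U_1\subset U_2\subset U
$$
centered at $o$, with radii $r_0,2r_0,3r_0,4r_0$, such that
$\overline U\cap\Gamma=\emptyset$. We take $r_0$ so small that, in some chart
containing $\overline U$, a constant vector field $X$ is positively transverse
to $E^s\oplus E^u$ on $\overline U$.

Let $\CV$ be the set of maps in a small $C^2$ neighborhood of $f$ which agree
with $f$ outside $U$. By the usual cone argument, the splitting and $a_g(x)$ are
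H\"older functions of $(g,x)\in\CV\times M$, where $\CV$ has the $C^1$ distance.
Let $\gamma\le1$ be a H\"older exponent, and let $e(x)$ denote the positive unit
central vector. Increasing $\lambda<1$, we may assume that the central
derivative along $n$ steps in $V$ is at least $C^{-1}\lambda^{-n}$, and that
along $n$ steps ending in $W^u_\loc$ it is at most $C\lambda^n$.

\subsection{Blocks and their copies}

Let $B>1$ be a constant, to be chosen in Lemma~\ref{l.double}. A \emph{block}
for $g\in\CV$ is an orbit segment $(x_0,\dots,x_n)$ of $g$, from $W^u_\loc$ to
the inner half of $W^s_\loc$, whose central derivatives
$m_t=\prod_{i<t}a_g(x_i)$ satisfy
$$
m_n\ge1\qquad\mbox{and}\qquad\sum_{t=0}^n m_t^\gamma\le B.
$$
A block can be followed with a prescribed central displacement, whatever its
length.

\begin{lemma}\label{l.copy}
Given $B$, the following holds for all small $\eps$. Let $(x_t)_{t\le n}$ be a
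block for $g'$, let $0<|c|\le\eps$, and let $g\in\CV$ be such that
$\zeta=d_{C^1}(g,g')$ satisfies
\begin{equation}\label{e.zeta}
\zeta\sum_t m_t^{-1}\le c^2,\qquad n\zeta^\gamma\le\eps .
\end{equation}
Let $y$ satisfy $|\exp_{x_0}^{-1}y-c\,e(x_0)|\le\eps|c|$. Then the strong
unstable leaf of $g^n(y)$ contains a point $z\in W^s_\loc$ with the following
property. Let $(y_t)$ be any $g$-orbit such that $y_n$ is within $|c|$ of $z$
along this leaf. Then $y_0$ is within $C|c|$ of $y$ along its leaf,
\begin{equation}\label{e.copy}
|\exp_{x_t}^{-1}y_t-c\,m_t\,e(x_t)|\le
\Big(\frac1{100}+C\lambda^{n-t}\Big)|c|\,m_t ,
\end{equation}
and the central derivative of $g^t$ at $y_0$ lies in $[m_t/2,2m_t]$.
\end{lemma}

We call such a segment $(y_t)$ a \emph{$c$-copy} of the block.

\begin{proof}
We use exponential charts at the points $x_t$ and the splitting of $g'$. In
these charts $g(v)=L_tv+O(|v|^2+\zeta)$, where $L_t=Dg'(x_t)$, and the strong
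unstable leaves of $g$ are graphs over $E^u$ with slope at most $1$. Let $z_0$
be the point where the local leaf of $y$ crosses $E^s\oplus E^c$. Define
$z_{t+1}$ in the same way from $g(z_t)$. Then
$z_{t+1}=L_tz_t+O(|z_t|^2+\zeta)$. The linear map $L_t/a_{g'}(x_t)$ sends
$e(x_t)$ to $e(x_{t+1})$ and contracts $E^s$. So, as long as
$|z_i|\le2|c|m_i$ for $i<t$,
$$
|z_t/m_t-c\,e(x_t)|\le C\Big(\eps|c|+c^2\sum m_i+\zeta\sum m_i^{-1}\Big)
\le C\eps|c|.
$$
For small $\eps$ this holds for all $t\le n$, by induction.

The leaf of $z_n$ crosses $W^s_\loc$ at a point $z$ within $C|c|m_n$ of $z_n$.
Let $d_t$ be the distance from $y_t$ to $z_t$ along the leaf. Then
$d_n\le C|c|m_n$, and domination gives
$d_t/m_t\le\lambda\,d_{t+1}/m_{t+1}+Cc^2$. This proves the bound for $y_0$ and
\eqref{e.copy}. Finally, the logarithms of the two central derivatives differ by
at most $C\sum(\eps m_t)^\gamma+Cn\zeta^\gamma$, which is less than $\log2$.
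\end{proof}

Now we join two copies of a block to make a new block.

\begin{lemma}\label{l.double}
There are constants $B,\eps,Q$, four non-zero numbers $c_{ii'}\in[-\eps,\eps]$,
$i,i'\in\{0,1\}$, any two of which differ in modulus by a factor at least $2$,
and constants
$$
0<\rho_1<\rho\le\min\Big\{4^{-10},\frac{\min|c_{ii'}|}{32\,\eps}\Big\}
$$
with the following property. Let $f_0=f,f_1,f_2,\dots$ be maps in $\CV$ with
\begin{equation}\label{e.fj}
d_{C^1}(f_j,f_{j+1})\le Q^{-j-1}.
\end{equation}
Then for each $w\in\{0,1\}^j$ there is a block $A^w$ for $f_j$, depending only
on $f_0,\dots,f_j$, such that:
\begin{itemize}
\item[(i)] $A^{wi}$ consists of a $c_{i0}$-copy and a $c_{i1}$-copy of $A^w$, in
this order, and of three non-trivial pieces of bounded length, placed before,
between and after them.
\item[(ii)] On each copy, the ratio between the numbers $m_t$ of $A^{wi}$ and
the corresponding numbers of $A^w$ lies in $[\rho_1,\rho]$.
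\item[(iii)] $A^\emptyset$ has one point in $U$. The points of $A^w$ in $U$ are
its $2^j$ descendants under copying. They lie in $U_0$, and at these points the
factor in parentheses in \eqref{e.copy} is at most $1/50$.
\end{itemize}
\end{lemma}

\begin{proof}
The constants are chosen in the order $B$, $\eps$, $c_{ii'}$, $\delta$, $N$,
$Q$, where $\delta$ is small and $N$ is a large integer. By (C3), the orbit of
$q$ approaches $P$ tangentially to $E^c(P)$. So it contains four points
$q_{ii'}$ with
$$
|\exp_P^{-1}q_{ii'}-c_{ii'}\,e(P)|\le\tfrac12\eps|c_{ii'}|,
$$
for some numbers $c_{ii'}$ as in the statement. Call \emph{standard} a strong
unstable disc which is $\delta$-close to $W^u_\loc$ in the $C^1$ topology. For
maps in $\CV$ we have three operations.

\emph{Waiting.} Let $z\in W^s_\loc$. By the inclination lemma, the
$\delta$-disc around $z$ in its strong unstable leaf has an iterate containing a
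standard disc. The number of iterates can be taken as large as we wish, and
depending only on $\delta$.

\emph{Looping.} A standard disc contains a point which follows the orbit of $q$
until it reaches a point $y$ close to $q_{ii'}$. If $\delta$ is small, $y$
satisfies the hypothesis of Lemma~\ref{l.copy}, with $c=c_{ii'}$, for every
block starting within $\delta$ of $P$.

\emph{Climbing.} A bounded iterate of a standard disc contains a disc close to
$\Delta^u$. By (C1) and (C2), some point of it spends the next $N$ steps in $V$,
arrives in $\Delta^s$, and after a bounded time reaches the inner half of
$W^s_\loc$. These two bounded times depend only on $f$.

Suppose that $A^w$ has been built and starts within $\delta$ of $P$. We start
from $W^u_\loc$, use the map $f_{j+1}$, and perform the sequence
\begin{center}
loop, $c_{i0}$-copy of $A^w$, wait, loop, $c_{i1}$-copy of $A^w$, wait, climb.
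\end{center}
Then we take the backward orbit of the final point. Each step corrects the
previous ones along strong unstable leaves, and corrections shrink exponentially
in the past. As the waiting time is long, the end of each copy moves by at most
$2\delta$, which Lemma~\ref{l.copy} allows.

Let $C_*$ denote constants which may depend on $B$, $\eps$, $c_{ii'}$ and
$\delta$, but not on $N$ or $w$. The central derivative along everything before
the climb lies in $[C_*^{-1},C_*]$. Along the climb it lies in
$[C^{-1}\lambda^{-N},C^N]$. We prolong the segment backwards along $W^u_\loc$,
by whole periods of $P$, until its total central derivative is between $1$ and a
constant depending only on $f$. This defines $A^{wi}$. The added piece has
length comparable to $N$, so $A^{wi}$ starts within $\delta$ of $P$.

On the added piece $m_t\le C\lambda^t$, and on the climb
$m_t\le C\lambda^{n-t}$. So these two pieces contribute to $\sum m_t^\gamma$ at
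most a constant depending only on $f$. We let $B-1$ be this constant. Between
them, $m_t\le C_*\lambda^N$ on the loops and the waits. On the copies, the ratio
in (ii) is at most $\rho=C_*\lambda^N$, and at least some $\rho_1>0$ depending
on $N$. Hence the middle part contributes at most $C_*\lambda^{\gamma N}$. For
large $N$ we conclude that $A^{wi}$ is a block, that $\rho$ is as small as
required, and that (i) and (ii) hold.

The block $A^\emptyset$ is built in the same way: we follow the orbit of $o$
from $W^u_\loc$ to $W^s_\loc$, wait, climb, and prolong backwards. By (i) and
(ii), $A^w$ has length at most $C2^j$ and $m_t\ge C^{-1}\rho_1^j$. So
\eqref{e.fj} implies \eqref{e.zeta} if $Q$ is large, and the induction goes on.

When $\eps$ and $\delta$ are small, every newly created point is close to
$\Gamma$, except for one point of $A^\emptyset$ which is close to $o$. By
\eqref{e.copy} and (ii), all the descendants of a point remain within $C\eps$ of
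it, with $C$ depending only on $f$ and $B$. Also, $n-t\ge N$ at the points in
$U$. This proves (iii).
\end{proof}

\subsection{The limit set}

Let $\omega\mapsto\omega+1$ be the dyadic odometer on $\Sigma$. Assume that the
$C^1$ limit $f_\infty$ of the maps $f_j$ belongs to $\CV$.

\begin{proposition}\label{p.K}
There are a compact $f_\infty$-invariant set $K$ and a bijection
$(\sigma,\omega)\mapsto p(\sigma,\omega)$ from $\Sigma\times\Sigma$ onto
$H=K\cap U\subset U_0$ with the following properties. Put
$H_\sigma=p(\sigma,\Sigma)$, and let $g\in\CV$ be any map with the same $1$-jet
as $f_\infty$ on $H$.
\begin{enumerate}
\item If the sequences of pairs $(\sigma_i,\omega_i)$ of $p,p'\in H$ have
exactly $j$ initial terms in common, then
$C^{-1}\rho_1^j\le d(p,p')\le C\rho^j$.
\item If $\omega$ begins with exactly $J$ ones, the first return of
$p(\sigma,\omega)$ to $U$ is $p(\sigma,\omega+1)$. The return time lies in
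$[J+1,C(J+1)]$ and depends only on the first $J+1$ pairs. We call $J$ the
\emph{order} of the return. If $\omega=111\dots$, there is no return.
\item There are ergodic measures $\mu_\sigma$ on $K$, non-atomic and with zero
central exponent, such that $\mu_\sigma(H)=\mu_\sigma(H_\sigma)=1/T_\sigma$,
where $1\le T_\sigma\le C$. The functions $\sigma\mapsto T_\sigma$ and
$\sigma\mapsto\int\psi\,d\mu_\sigma$, for $\|\psi\|_\Lip\le1$, are
$C$-Lipschitz.
\item Suppose that the first $n$ returns of $p\in H_\sigma$ have order less than
$J$, and take total time $T$. Then, for $\|\psi\|_\Lip\le1$, the three numbers
$$
T-nT_\sigma,\qquad
\sum_{t<T}\psi(g^tp)-T\!\int\psi\,d\mu_\sigma,\qquad
\sum_{t<T}\log a_g(g^tp)
$$
are bounded in modulus by $C(J+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Index the points of $A^w$ in $U$ as $p(w,w')$, where $w'\in\{0,1\}^j$ records
which of the two copies is taken at each step. Let $m$ be the value of $m_t$ at
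such a point, so that $C^{-1}\rho_1^j\le m\le C\rho^j$. Put
$\underline c=\min|c_{ii'}|$. By (iii), the four children $p(wi,w'i')$ are
within $2\eps m$ of $p(w,w')$ and at least $\underline c\,m/2$ apart. The
descendants of each child stay within $4\eps\rho m\le\underline c\,m/8$ of it.
Therefore $p(\sigma,\omega)=\lim p(\sigma|_j,\omega|_j)$ exists and item 1
holds.

For each $J$, the successive copies of $A^{\sigma|_J}$ selected by
$(\sigma_i,\omega_i)_{i>J}$ converge to an orbit segment of $f_\infty$, which
is $Cm_t$-close to $A^{\sigma|_J}$ at time $t$. Let $K$ be the closure of the
union of these limit segments. By (i) and (iii), $K$ is invariant and
$K\cap U=H$. The maps $g$ and $f_\infty$ have the same $1$-jet on $K$, and hence
the same splitting there. A return of order $J$ goes from the last visit to $U$
in the first copy of $A^{\sigma|_J}$ to the first visit in the second copy. So
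item 2 follows from (i), the case $\omega=111\dots$ being obtained by
continuity.

Let $\|\psi\|_\Lip\le1$, and let $S^w$ be the sum of $\psi$ along $A^w$. Since
$\sum m_t\le C$, passing to a copy or to a limit segment changes any partial sum
by $O(1)$. Thus $S^{wi}=2S^w+O(1)$, and
$$
S^{\sigma|_j}=2^js_\sigma(\psi)+O(1)
$$
for some bounded $s_\sigma(\psi)$, which is therefore $C$-Lipschitz in $\sigma$.
By induction on $J$, the sum of $\psi$ from the beginning of $A^{\sigma|_J}$ to
$p(\sigma|_J,\omega|_J)$ equals
$s_\sigma(\psi)\sum_{i\le J}\omega_i2^{i-1}+O(J+1)$. The segment in item 4 is
contained in a limit of copies of $A^{\sigma|_J}$. So the sum of $\psi$ along it
is $ns_\sigma(\psi)+O(J+1)$. The bound for $\log a_g$ follows from the bounds
on $m$, the H\"older continuity of $a_g$, and \eqref{e.fj}.

Put $T_\sigma=s_\sigma(1)$. The return time is integrable for the invariant
probability of the odometer on $H_\sigma$. Let $\mu_\sigma$ be the normalized
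tower over this probability; it is ergodic and non-atomic. For almost every
$\omega$, the first $n$ returns have order $O(\log n)$. By the estimates above
and Birkhoff's theorem, $\mu_\sigma(H)=1/T_\sigma$,
$\int\psi\,d\mu_\sigma=s_\sigma(\psi)/T_\sigma$, and the central exponent
vanishes. Items 3 and 4 follow.
\end{proof}

\subsection{The random perturbation}\label{s.random}

The set $K$ has to depend on the perturbation. We arrange that it depend only on
the part of the perturbation which is located near $K$.

Choose an integer $s\ge r+1$ with $\rho^{s-2}\le1/Q$, and put $R=2(d+s+5)$. Let
$\eta_1$ be small and $\eta_{k+1}=\eta_k^R$. For each \emph{level} $k\ge1$, take
at most $C\eta_k^{-d}$ smooth functions $b_{k,i}\ge0$, with $C^r$ norms at most
$C\eta_k^{-r}$ and $C^1$ norms at most $C\eta_k^{-1}$. Their supports lie in
$U$, have diameter at most $\eta_k$, and have bounded overlap. Their sum is at
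most $1$, and equals $1$ on $U_2$. For $\xi=(\xi_{k,i})$ with entries in
$[-1,1]$, define
$$
h_\xi(x)=x+\sum_{k,i}\eta_k^s\,\xi_{k,i}\,b_{k,i}(x)\,X\qquad\mbox{on }U,
$$
and let $h_\xi$ be the identity elsewhere. As $\eta_1\to0$ these maps tend to
the identity in the $C^r$ topology, so $f\circ h_\xi\in\CV$.

Let $H_j$ be the set of points in $U$ of the blocks $A^w$, $w\in\{0,1\}^j$. Its
Hausdorff distance to $H$ is at most $C_0\rho^j$, for a constant $C_0$. Let
$j_k$ be the least $j$ with $C_0\rho^j\le\eta_k$. Given $\xi$, we define the
maps $f_j$ and the blocks together, by two rules.
\begin{itemize}
\item Once $H_{j_k}$ is known, the variable $\xi_{k,i}$ is declared
\emph{active} if the support of $b_{k,i}$ meets the $2\eta_k$-neighborhood of
$H_{j_k}$. Otherwise it is declared \emph{free}.
\item We put $f_j=f\circ h_{\xi^j}$. Here $\xi^j$ keeps the active variables of
the levels with $j_k<j$, rounded towards zero to multiples of $Q^{-j}$, and its
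other entries are zero.
\end{itemize}
If $j_k\ge j$, then $\eta_k^{s-1}\le C\eta_1Q^{-j}$. Hence
$d_{C^1}(f_j,f_{j+1})\le C\eta_1Q^{-j}$, and \eqref{e.fj} holds for small
$\eta_1$. There are finitely many possibilities for $(f_0,\dots,f_j)$, and we
fix one choice of blocks for each of them. The limit $f_\infty$ is obtained from
$f\circ h_\xi$ by setting the free variables to zero. We record two facts.
\begin{enumerate}
\item[(F1)] The sum $b_k$ of the free functions $b_{k,i}$ of level $k$ vanishes
where $d(\cdot,H)<\eta_k$. It equals $1$ at the points of $U_2$ where
$d(\cdot,H)>5\eta_k$. In particular, Proposition~\ref{p.K} applies for all
values of the free variables.
\item[(F2)] The active variables determine $K$ and the measures $\mu_\sigma$.
Conditionally on them, the free variables are independent and uniform.
\end{enumerate}
To see (F2), note that the list of active indices of level $k$ is a function of
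the active variables of lower levels. So we obtain a uniformly distributed $\xi$
by reading its active entries from one uniform sequence and its free entries
from a second, independent one.

\section{Proofs of Theorems \ref{t.A}, \ref{t.B} and \ref{t.C}}

From now on the active variables are fixed, and probabilities refer to the free
ones. All the events we consider are obtained by countable operations from
projections of Borel sets, so Fubini's theorem applies to them.

Put $\alpha=\min\{\gamma,\log2/\log\rho_1^{-1}\}$. Let $\CE$ be the space of
$\alpha$-H\"older functions which vanish outside $U_1$ and are constant on each
$H_\sigma$. If $u\colon\Sigma\to\R$ is Lipschitz, then by Proposition~\ref{p.K}
the function equal to $T_\sigma u(\sigma)$ on $H_\sigma$ is $\alpha$-H\"older on
$H$. We extend it to $\tilde u\in\CE$, with
$\|\tilde u\|_\alpha\le C\|u\|_\Lip$, and with $\tilde u\ge0$ if $u\ge0$. Then
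$$
\int\tilde u\,d\mu_\sigma=u(\sigma).
$$
We write $\tilde1$ for the extension associated to $u=1$, and define
$$
\CT=\{\psi'+\psi'':\ \|\psi'\|_\Lip\le1,\ \psi''\in\CE,\ \|\psi''\|_\alpha\le1\},
\qquad \CM(\psi)=\max_\sigma\int\psi\,d\mu_\sigma .
$$
The three theorems will follow from the next statement.

\begin{proposition}\label{p.main}
Almost surely, $g=f\circ h_\xi$ has a H\"older potential $\phi$ such that
$\int\phi\,d\mu_\sigma=0$ for all $\sigma$, and $\CP(\phi+\psi)\le\CM(\psi)$ for
all $\psi\in\CT$.
\end{proposition}

\subsection{Potentials and partition sums}

Fix a small $\delta_0<r_0/2$ and a finite open cover $\CQ$ of $M$ by sets of
diameter less than $\delta_0$. We will choose a small $\tau>0$, then a large
$\beta$, then a small $\theta>0$, and finally a large starting level $k_0$. In
this section the constants $C$ do not depend on $\delta_0$ or on these four
choices. Put
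$$
\kap_{k_0}=\beta,\qquad \kap_k=\eta_k^\theta\quad(k>k_0),\qquad
\chi_k=\max\{0,1-d(\cdot,H)/\eta_k\},
$$
and define
$$
\phi_{k_0}=0,\qquad \phi_{k+1}=\phi_k+2\kap_k\,(\tilde1\,\chi_{k+1}-1).
$$
Each $\phi_k$ has zero integral for every $\mu_\sigma$. The sequence converges,
in any H\"older norm of exponent less than $\min\{\alpha,\theta/R\}$, to a
potential $\phi$. Outside $U_1$ we have $\phi_k-\kap_k\le-\beta$.

A sequence $x=(x_0,\dots,x_T)$ in $M$ has \emph{length} $T\ge0$ and weight
$$
W_k(x)=\sup_{\psi\in\CT}\ \exp\sum_{t<T}
\big(\phi_k(x_t)-\kap_k+\psi(x_t)-\CM(\psi)\big).
$$
A \emph{box} of length $T$ is a set $Q_0\times\dots\times Q_{T-1}\times M$ with
$Q_t\in\CQ$. For a set $\CS$ of sequences, possibly of different lengths, let
$Z_k(\CS)$ be the infimum of $\sum z_i$ over all countable lists of boxes $B_i$
and numbers $z_i\ge0$ such that each $x\in\CS$ lies in some $B_i$ with
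$W_k(x)\le z_i$. The function $Z_k$ is subadditive for unions. It is
submultiplicative for concatenations, because $W_k$ is.

Let $g_k$ be the map obtained from $f\circ h_\xi$ by setting to zero the free
variables of all levels at least $k$. Let $\CO_k$ be the set of its finite
$\eta_k$-pseudo-orbits. Then $\CO_{k+1}\subset\CO_k$, and each $\CO_k$ contains
the orbit segments of $g$. The advantage of pseudo-orbits is that $\CO_k$ does
not depend on the free variables of level $k$. We are going to prove by
induction that
\begin{equation}\tag{$S_k$}
Z_k(\CO_k)\le\eta_k^{-1}.
\end{equation}
For large $\beta$ this holds at $k=k_0$, since
$Z_{k_0}(\CO_{k_0})\le\sum_{T\ge0}(\#\CQ\,e^{C-\beta})^T\le2$.

In the next three subsections we fix $k\ge k_0$ and write
$$
\eta=\eta_k,\qquad \eta'=\eta_{k+1},\qquad
n_*=\lfloor\tau\log\eta^{-1}\rfloor .
$$
Note that $e^{Cn_*}\le\eta^{-C\tau}$, and that $\eta$ is as small as we wish.

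\subsection{Pseudo-orbits which stay near $K$}

A \emph{visit} of a sequence $x$ is a time $t$ with $x_t\in U_1$. A sequence in
$\CO_{k+1}$ is a \emph{run} if it begins and ends with visits, consecutive
visits are at most $n_*$ apart, and $d(x_t,H)\le5\eta$ at every visit.

Let $j_*$ be the largest integer for which the lower bound in item 1 of
Proposition~\ref{p.K} is at least $\eta^{1/2}$. If $d(y,H)\le5\eta$, all the
points of $H$ within $\eta^{2/3}$ of $y$ have the same first $j_*$ pairs. We
call these pairs the \emph{label} of $y$. The number of labels is
$4^{j_*}\le C\eta^{-1/20}$. Put $\varsigma=\log\rho/(7\log\rho_1)$, so that
$5\eta+C\rho^{j_*}\le\eta^{3\varsigma}$.

\begin{lemma}\label{l.run}
If $\tau$ is small, the following holds for all values of the free variables.
Let $x$ be a run of length $T\ge1$, and let $p\in H$ have the label of $x_0$.
Then:
\begin{enumerate}
\item $x$ and the orbit of $p$ have the same visits and the same labels up to
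time $T$. Moreover $d(x_t,g^tp)\le\eta^\varsigma$ for $t\le T$, and
$T\eta^{\varsigma\alpha}\le1$.
\item $\big|\sum_{t<T}\log a_{g_{k+1}}(x_t)\big|\le Cn_*$.
\item $W_{k+1}(x)\le(eT)^{C\beta}e^{-\kap_{k+1}T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t<T$ be a visit and let $p'\in H$ be within $5\eta$ of $x_t$. For
$i\le n_*$ we have $d(x_{t+i},g^ip')\le e^{Cn_*}\eta\le\eta^{2/3}$. Since
$K\cap U=H\subset U_0$, the next visit occurs exactly at the first return of
$p'$. The order of this return is less than $n_*$, and $n_*<j_*$ for small
$\tau$. So the label determines the time to the next visit, and it advances by
one step of the odometer. As all the orders are less than $n_*$, there are at
most $2^{n_*}$ steps, and $T\le n_*2^{n_*}$. At the visits,
$d(x_t,g^tp)\le\eta^{3\varsigma}$. Between them this bound is multiplied by at
most $e^{Cn_*}$. This proves item 1, for small $\tau$.

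By item 1, the sums of an $\alpha$-H\"older function along $x$ and along the
orbit of $p$ differ by at most its H\"older norm. So item 2 follows from item 4
of Proposition~\ref{p.K}.

For item 3, let $p\in H_\sigma$ and $\psi\in\CT$. With
$\bar\beta=2\sum_{i=k_0}^{k}\kap_i\in[2\beta,3\beta]$ we have
$$
\phi_{k+1}+\psi-\CM(\psi)\le
\Psi:=\bar\beta\,(\tilde1-1)+\psi-\int\psi\,d\mu_\sigma .
$$
It suffices to bound the sum of $\Psi$ along the orbit of $p$ by
$C\beta(1+\log T)$. Single out one return of maximal order. It contributes at
most $C\beta$, because $\Psi\le0$ outside $U_1$. Any other return, of order $J$
say, is separated from it by a non-zero multiple of $2^J$ steps of the odometer,
so $J\le\log_2T$. We apply item 4 of Proposition~\ref{p.K} to the two remaining
segments, using the bound on $T-nT_\sigma$ for the functions in $\CE$. Each
segment contributes at most $C\beta(1+\log T)$.
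\end{proof}

By item 1, the runs with given length and initial label lie in a single box,
once $2\eta^\varsigma$ is less than a Lebesgue number of $\CQ$. Counting also
the sequences of length zero, we get
\begin{equation}\label{e.runs}
Z_{k+1}(\mbox{runs})\le
1+C\eta^{-1/20}\sum_{T\ge1}(eT)^{C\beta}e^{-\eta^{R\theta}T}\le\eta^{-1},
\end{equation}
provided that $R\theta(C\beta+1)\le1/2$. This is our choice of $\theta$.

\subsection{Accurate returns are unlikely}

Let $G=\{d(\cdot,H)\le\eta'\}$. A \emph{link} is a sequence in $\CO_{k+1}$ of
positive length which lies in $G$ at its two ends and nowhere else. It is
\emph{long} if two consecutive visits are more than $n_*$ apart. It is a
\emph{detour} if it is neither long nor a run. Thus a detour has a visit at
distance more than $5\eta$ from $H$.

Since $\rho\le4^{-10}$, we can cover $G$ by $C(\eta')^{-1/10}$ \emph{cells} of
diameter at most $C\eta'$. The next lemma is the key estimate. A detour may pass
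many times through the support of the same function $b_{k,i}$, but all these
passages push it in the same direction.

\begin{lemma}\label{l.monotone}
Consider two values of the free variables, the second obtained from the first by
adding the same number $u>0$ to all the free variables of level $k$. Let $x$ be
a detour for the first value and $x'$ a detour for the second. Suppose that they
lie in the same box of length $T$, begin in the same cell and end in the same
cell. Then
$$
u\le C\,T\,\eta'\,\eta^{-s-1}.
$$
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be the two maps $g_{k+1}$. Put $v_t=\exp_{x_t}^{-1}x'_t$ and
$\bar b_t=\max\{b_k(x_t),b_k(x'_t)\}$. In exponential charts, we split
$F'(x'_t)-F(x_t)$ by inserting either $F(x'_t)$ or $F'(x_t)$, according to which
point realizes this maximum. This gives
\begin{equation}\label{e.lin}
v_{t+1}=A_tv_t+u\,\eta^s\,\bar b_t\,Y_t+\Delta_t ,
\end{equation}
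where $A_t=DF(x_t)+O(|v_t|+\eta)$ and $|\Delta_t|\le C\eta'$. When
$\bar b_t\ne0$, the vector $Y_t$ is close to $Df(X)$. Let
$$
I=\{t\in[0,T]:\ |v_t|<\eta^2\}.
$$
This set contains $0$ and $T$. For $t\notin I$ we absorb $\Delta_t$ into $A_t$,
by adding to $A_t$ a rank one map of norm at most $C\eta'/\eta^2\le\eta$. So we
may assume that $\Delta_t=0$ for $t\notin I$.

With respect to the splitting of $F$, the map $A_t$ is block diagonal up to an
error $O(|v_t|+\eta^\gamma)$. This error is uniformly small, so the sequence
$(A_t)$ has a dominated splitting close to that of $F$. Let $\ell_t$ be the
linear form which vanishes on its two extreme subspaces and equals $1$ on
$e(x_t)$. These forms are bounded, and
$$
\ell_{t+1}A_t=\hat a_t\,\ell_t,\qquad
\hat a_t=\ell_{t+1}(A_te(x_t))=a_F(x_t)+O(|v_t|+\eta^\gamma)>0 .
$$
Since $X$ is positively transverse and $Df$ preserves the orientation,
$\ell_{t+1}(Y_t)\ge C^{-1}$ whenever $\bar b_t\neq0$. Put
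$w_t=\prod_{i<t}\hat a_i^{-1}$. We apply $w_{t+1}\ell_{t+1}$ to \eqref{e.lin}
and sum over $t$. The terms containing $v_t$ telescope, the terms containing $u$
are non-negative, and $|v_0|,|v_T|\le C\eta'$. Therefore
\begin{equation}\label{e.sum}
u\,\eta^s\max_{t:\,\bar b_t=1}w_t\le C\,T\,\eta'\max_{t\in I}w_t .
\end{equation}

It remains to find, for each $t\in I$, a time $t'$ with $\bar b_{t'}=1$ and
$w_t\le\eta^{-1}w_{t'}$. Let $t_1\ge t$ be the next visit of $x$. Then
$t_1-t\le n_*$, so $|v_{t_1}|\le\eta$ and $w_t\le e^{Cn_*}w_{t_1}$. If
$\bar b_{t_1}=1$ we are done.

Otherwise, take the maximal string of consecutive visits of $x$ which contains
$t_1$ and on which $\bar b<1$. By (F1), at each of these visits both $x$ and
$x'$ are within $5\eta$ of $H$. For the next $n_*$ steps each of them is
$\eta^{2/3}$-close to an orbit of $K$. Since $K\cap U\subset U_0$ and
$\delta_0<r_0/2$, they have the same next visit. So both are runs on the
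interval spanned by the string. Their labels agree at $t_1$, and hence at all
the visits of the string. By Lemma~\ref{l.run}, $|v_i|\le2\eta^\varsigma$ on
this interval, and the sum of $\log\hat a_i$ between any two of its visits is
$O(n_*)$.

Finally, $x$ is a detour, so by (F1) it has a visit with $\bar b=1$. Hence one
of the visits adjacent to the string is a time $t'$ with $\bar b_{t'}=1$. It is
within $n_*$ steps of the string, and so
$w_t\le e^{Cn_*}w_{t'}\le\eta^{-1}w_{t'}$.
\end{proof}

Fix the free variables of levels less than $k$, a box of length $T$ and two
cells. Consider the values of the free variables of level $k$ for which the box
contains a detour joining these cells. By Lemma~\ref{l.monotone}, this set meets
each line $\xi+u(1,\dots,1)$ in a set of values of $u$ of diameter at most
$CT\eta'\eta^{-s-1}$. Each such line enters the cube through one of at most
$C\eta^{-d}$ faces. So, as in \cite{St}, the set has probability at most
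$CT\eta'\eta^{-s-d-1}$. Summing over the pairs of cells, we obtain
\begin{equation}\label{e.prob}
{\rm Prob}(\mbox{the box contains a detour})\le
CT(\eta')^{4/5}\eta^{-s-d-1}\le T\eta^7 .
\end{equation}

\subsection{The induction}

\begin{lemma}\label{l.step}
Fix the free variables of levels less than $k$, and assume that $(S_k)$ holds.
Then $(S_{k+1})$ holds with probability at least $1-\eta_k$.
\end{lemma}

\begin{proof}
If $x\in\CO_{k+1}$ and $x_1,\dots,x_{T-1}\notin G$, then by the definition of
$\phi_{k+1}$
\begin{equation}\label{e.compare}
W_{k+1}(x)\le e^{C\beta}\,e^{-\kap_kT}\,W_k(x).
\end{equation}
So, by $(S_k)$, the set of all these sequences has
$Z_{k+1}\le e^{C\beta}\eta^{-1}$.

A long link is the concatenation of an element of $\CO_k$, a piece made of $n_*$
steps from points outside $U_1$, and another element of $\CO_k$. Hence
$$
Z_{k+1}(\mbox{long links})\le
e^{C\beta}\eta^{-2}\big(\#\CQ\,e^{C-\beta}\big)^{n_*}\le\eta^3,
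$$
provided that $\tau(\beta-C-\log\#\CQ)\ge6$. This is our choice of $\beta$.

For the detours, take a list $(B_i,z_i)$ as in the definition of $Z_k(\CO_k)$,
with $\sum z_i\le2\eta^{-1}$. It does not depend on the free variables of level
$k$. Let $T_i$ be the length of $B_i$. By \eqref{e.compare},
$$
Z_{k+1}(\mbox{detours})\le e^{C\beta}
\sum_{i:\ B_i\text{ contains a detour}}z_i\,e^{-\kap_kT_i}.
$$
We have $Te^{-\kap_kT}\le\kap_k^{-1}\le\eta^{-1}$. So, by \eqref{e.prob}, the
right-hand side has expectation at most $2e^{C\beta}\eta^5\le\eta^4$. With
probability at least $1-\eta$ it is at most $\eta^3$. Assume that this is the
case.

Cut a sequence of $\CO_{k+1}$ at the times when it lies in $G$, if there are
any. We get an initial piece and a final piece, which satisfy \eqref{e.compare},
and a string of links between them. Consecutive links which are runs merge into
a single run. So the middle part consists of runs, possibly of length zero,
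separated by long links or detours. Using \eqref{e.runs},
$$
Z_{k+1}(\CO_{k+1})\le e^{C\beta}\eta^{-1}+
e^{2C\beta}\eta^{-2}\cdot\eta^{-1}\sum_{n\ge0}\big(2\eta^3\eta^{-1}\big)^n
\le\eta^{-4}\le\eta_{k+1}^{-1}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.main}]
For each large $k_0$, Lemma~\ref{l.step} shows that all the estimates $(S_k)$,
$k\ge k_0$, hold with probability at least $1-\sum_{k\ge k_0}\eta_k$. This tends
to $1$. So, almost surely, they all hold for some starting level $k_0$. We may
assume that this is true for each $\delta_0$ in a sequence tending to zero.

A partially hyperbolic diffeomorphism with one-dimensional center is entropy
expansive \cite{CY,DFPV}. By \cite[Proposition 2.2]{Bo72}, this implies that
there is $\delta_*>0$ with the following property: for every $\delta>0$ there is
$C_\delta$ such that any $(T,\delta)$-separated subset of a dynamical
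$(T,\delta_*)$-ball of $g$ has at most $C_\delta e^{\delta T}$ points. Choose
$\delta_0<\delta_*$ in our sequence, and the corresponding $k_0$ and $\phi$. For
every $\psi\in\CT$ and every $(T,\delta)$-separated set $E$, the estimate
$(S_k)$ gives
$$
\sum_{x\in E}\exp\sum_{t<T}(\phi_k+\psi)(g^tx)\le
C_\delta\,\eta_k^{-1}\,e^{(\CM(\psi)+\kap_k+\delta)T}.
$$
Hence $\CP(\phi_k+\psi)\le\CM(\psi)+\kap_k$. We conclude by letting
$k\to\infty$.
\end{proof}

\subsection{Equilibrium states and phase transitions}

Let $g$ and $\phi$ be as in Proposition~\ref{p.main}. Taking $\psi=0$ shows that
each $\mu_\sigma$ has zero entropy. Since entropy is non-negative,
$\CP(t\phi+t\psi)\le t\,\CP(\phi+\psi)$ for $t\ge1$. The measures $\mu_\sigma$
give the matching lower bound, and therefore
\begin{equation}\label{e.formula}
\CP(t\phi+\psi)=\CM(\psi)\qquad\mbox{for all }t\ge1\mbox{ and }\psi\in t\CT .
\end{equation}

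\begin{lemma}\label{l.identify}
Let $t\ge1$ and $\psi=\psi'+\psi''$, where $\|\psi'\|_\Lip<t$, $\psi''\in\CE$
and $\|\psi''\|_\alpha\le t$. The ergodic equilibrium states of $t\phi+\psi$ are
the measures $\mu_\sigma$ with $\int\psi\,d\mu_\sigma=\CM(\psi)$.
\end{lemma}

\begin{proof}
Let $\nu$ be an ergodic equilibrium state. For $\varphi$ of small Lipschitz
norm, \eqref{e.formula} gives
$$
\int\varphi\,d\nu\le\CM(\psi+\varphi)-\CM(\psi)\le\CM(\varphi).
$$
By homogeneity and density, $\int\varphi\,d\nu\le\CM(\varphi)$ for all
continuous $\varphi$. By the Hahn--Banach theorem, $\nu$ is a barycenter of the
compact family $(\mu_\sigma)$. Being ergodic, it belongs to this family. The
rest is immediate from \eqref{e.formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
The family $(\mu_\sigma)$ is continuous by item 3 of Proposition~\ref{p.K}. It
is injective because the sets $H_\sigma$ are disjoint. The other assertions are
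contained in Propositions~\ref{p.K} and \ref{p.main}, in \eqref{e.formula} and
in Lemma~\ref{l.identify}. By (F2), they hold for almost every $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
Since $\CP(\phi)=0$, every invariant measure has $\int\phi\,d\nu\le0$. So
$t\mapsto\CP(t\phi)$ is non-increasing, and it is non-negative. It is positive
at $t=0$, because $P$ has a transverse homoclinic point. Let $t_0\in(0,1]$ be
its first zero. For $0\le t<t_0$, an equilibrium state has entropy at least
$\CP(t\phi)>0$. For $t>t_0$, an equilibrium state $\nu$ satisfies
$$
h_\nu(g)+t\int\phi\,d\nu=0\ge h_\nu(g)+t_0\int\phi\,d\nu .
$$
Thus $\int\phi\,d\nu=0=h_\nu(g)$, and $\nu$ is an equilibrium state of $\phi$.
This proves item 1.

For item 2, let $u(\sigma)=-d(\sigma,Y)$ and apply Lemma~\ref{l.identify} to
$t\phi+\tilde u$, with $t$ large. For item 3, use the same potential with
$Y=\{\sigma\}$. If $\|\psi\|_\Lip$ is small, the function
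$\sigma'\mapsto\int\psi\,d\mu_{\sigma'}$ has Lipschitz constant less than $1$.
So $\sigma$ is still the only maximum point of
$u(\sigma')+\int\psi\,d\mu_{\sigma'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.C}]
Let $L$ be a Lipschitz constant of $F$, and put
$F^*(y)=\max_{t\in[0,1]}(ty-F(t))$. The function $F^*$ is Lipschitz, and
$F(t)=\max_{|y|\le L}(ty-F^*(y))$ on $[0,1]$. Define Lipschitz functions on
$\Sigma$ by
$$
u_1(\sigma)=L\Big(2\sum_{i\ge1}\sigma_i2^{-i}-1\Big),\qquad u_0=-F^*\circ u_1 .
$$
The range of $u_1$ is $[-L,L]$. Take
$A\ge1+\|\tilde u_0\|_\alpha+\|\tilde u_1\|_\alpha$, and put
$\psi_0=A\phi+\tilde u_0$ and $\psi_1=\tilde u_1$. By \eqref{e.formula}, for
$t\in[0,1]$,
$$
\CP(\psi_0+t\psi_1)=\max_\sigma\big(u_0(\sigma)+tu_1(\sigma)\big)=F(t).
$$
For the last assertion, choose $F$ with a corner at every rational point of
$(0,1)$.
\end{proof}

\end{document}
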